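\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Circle actions on oriented 6-manifolds: a short proof]{A short proof of the reduction theorem for circle actions on oriented 6-manifolds with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang proved that the fixed point data of a circle action on a compact connected oriented 6-manifold with isolated fixed points can be reduced to the empty collection by five types of operations, and that the fixed points can be removed by equivariant connected sums with standard manifolds. We give a short proof of both statements. It uses no index theorem: apart from the local structure of group actions, it needs only one consequence of the localization formula. We also show that the operations may be performed in any order, and that connected sums with $S^6$ and with the blow-up of $\CP^3$ along a line suffice.
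\end{abstract}

\maketitle

\section{Introduction}

Circle and torus actions are well understood up to dimension four. The theory of circle actions on 3-manifolds is due to Raymond \cite{R}. On 4-manifolds, Orlik and Raymond \cite{OR} treated actions of the 2-torus, and Fintushel \cite{F} treated actions of the circle. The signs and weights that occur at isolated fixed points in dimension four are described in \cite{J1,JM}.

Isolated fixed points exist only in even dimensions, so six comes next. Much of the work there concerns special situations, such as almost complex manifolds with four fixed points \cite{Ah}, Hamiltonian actions on manifolds with minimal cohomology \cite{T}, or actions of the 3-torus \cite{Ku}. For an arbitrary circle action with isolated fixed points on an oriented 6-manifold, Jang \cite{J2} proved a reduction theorem, in a geometric and a combinatorial form. A version for multigraphs appears in \cite{J3}. That version assumes that the isotropy submanifolds are orientable, which can fail by an example of Wiemeler \cite{W}.

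The purpose of this paper is to give a simpler proof of both forms of the theorem of \cite{J2}, with no extra assumption. All manifolds and actions are smooth, and manifolds have no boundary unless stated otherwise. Let $Z_1$ denote the blow-up of $\CP^3$ along a line.

\begin{theorem}\label{t11}
Let $M$ be a compact connected oriented 6-manifold with a circle action whose fixed point set is discrete. Then finitely many successive equivariant connected sums at fixed points turn $M$ into a compact connected oriented 6-manifold on which the circle acts without fixed points. Each summand is $S^6$, $\CP^3$, or $Z_1$, taken with one of its two orientations and with a circle action whose fixed point set is finite and non-empty.
\end{theorem}

This implies \cite[Theorem 1.1]{J2}, which allows a fourth summand $Z_2$. In Remark~\ref{r35} we show that $\CP^3$ can be omitted as well.

The combinatorial form needs some notation. At an isolated fixed point $p$ of a circle action on an oriented $2n$-manifold, the tangent representation is isomorphic to $\C_{w_{p,1}}\oplus\cdots\oplus\C_{w_{p,n}}$, where $g\in S^1$ acts on $\C_w$ as multiplication by $g^w$. The integers $w_{p,i}$ may be taken positive, and they are then called the \textbf{weights} at $p$. The \textbf{sign} $\epsilon(p)$ is $+1$ or $-1$ according as this isomorphism preserves or reverses orientation. The \textbf{datum} of $p$ is $\Sigma_p=\{\epsilon(p),w_{p,1},\dots,w_{p,n}\}$, with the weights unordered, and $-\Sigma_p$ denotes the same weights with the other sign. The \textbf{fixed point data} $\Sigma_M$ is the collection of all $\Sigma_p$, counted with multiplicity.

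Following \cite{J3}, we allow negative entries. For non-zero integers $a,b,c$, put
\[
[a,b,c]=\{\operatorname{sgn}(abc),|a|,|b|,|c|\}.
\]
This is the datum of the origin in $\C_a\oplus\C_b\oplus\C_c$ with its complex orientation. The symbol is symmetric in its entries, and $[-a,b,c]=-[a,b,c]$.

\begin{theorem}\label{t12}
Let $M$ be as in Theorem~\ref{t11}. Starting from $\Sigma_M$, apply the operations below, in any order, for as long as one of them is applicable. Then the process stops after finitely many steps, and it stops at the empty collection.

Here $A,B,C,D$ are positive integers, and each operation may also be applied with the signs of all its data reversed.
\begin{enumerate}
\item[(1)] Delete $[A,B,C]$ and $-[A,B,C]$.
\item[(2)] For $A<B<C$, replace $[A,B,C]$ and $-[C-A,C-B,C]$ by
\[
[A,B-A,C-A],\quad -[B,B-A,C-B].
\]
\item[(3)] For $A,B<C$ with $A\neq B$, replace $[A,B,C]$ and $[A,C-B,C]$ by
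\begin{gather*}
[A,B-A,C-A],\quad [A,B,C-B],\\
-[A,B-A,C-B],\quad [A,C-A,C-B].
\end{gather*}
\item[(4)] For $A+D=C$ with $A\neq D$, replace $[A,A,C]$ and $[A,D,C]$ by
\[
[A,A,D],\quad [A,A,D],\quad -[A,A,D-A],\quad [A,D,D-A].
\]
\item[(5)] For $A+D=C$ with $A<D$, replace $[A,A,C]$ and $-[D,D,C]$ by
\begin{gather*}
[A,A,D],\quad [A,A,D],\quad -[A,A,D-A],\quad [A,D,D-A],\\
-[D,D,A],\quad -[D,D,A],\quad -[D,D,D-A],\quad [A,D,D-A].
\end{gather*}
\end{enumerate}
\end{theorem}

These are exactly the operations of \cite[Theorem 1.2]{J2}. Our (3) is the operation called (3) there if $A<B$, and (3$'$) if $A>B$. Our (4) is the operation called (4) there if $A<D$, and (4$'$) if $A>D$. The proof also recovers the procedure of \cite{J2}: at every stage, some operation removes a datum containing the current largest weight.

We keep from \cite{J2} the strategy of examining the isotropy submanifold of the largest weight, and the model manifolds. The use of the normal Euler class in Lemma~\ref{l42} and the parity argument in Lemma~\ref{l41} also come from that paper, which acknowledges discussions with Masuda and Wiemeler on orientability. The proof is shortened in three ways.

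First, the signature formula of Atiyah and Singer and the counting results derived from it are not needed. One observation on equivariant classes that take only two values (Lemma~\ref{l22}) handles both a repeated largest weight and the case of small weights. The device behind it is familiar; Pelayo and Tolman \cite{PT} use it for the first Chern class.

Second, we never have to decide whether a 4-dimensional isotropy submanifold is orientable. We work on its orientation cover, where one argument applies to every largest weight, including $2$.

Third, Operation (4) is just the case $B=C-A$ of Operation (3), and Operation (5) is obtained by using the model for (3) twice. Hence the manifolds $Z_2$ and $Z_2\sharp\overline{Z_2}$ of \cite{J2} disappear, together with the cases they served. The only computation left is that of the weights of one linear action on $\CP^3$, before and after a blow-up.

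\begin{exa}
The manifold $Z_2(3,1,1)$ of \cite[Example 3.6]{J2} has data $[1,2,3]$, $[1,1,3]$, $[1,1,1]$, and three copies of $-[1,1,2]$. Operation (3) with $(A,B,C)=(1,2,3)$ replaces the first two by $-[1,1,1]$ and three copies of $[1,1,2]$. Four applications of Operation (1) then leave nothing.
\end{exa}

Section~\ref{s2} recalls the standard tools and proves the lemma on two-valued classes. Section~\ref{s3} realizes the operations by connected sums. Section~\ref{s4} finds a partner for a fixed point carrying the largest weight, and Section~\ref{s5} deduces the two theorems.

\section{Background}\label{s2}

We give every compact $S^1$-manifold $M$ an invariant Riemannian metric and use the following standard facts; see \cite[Chapter VI]{B}. For a closed subgroup $H\subset S^1$, each component $F$ of the fixed set $M^H$ is an $S^1$-invariant, compact, totally geodesic submanifold, and $T_mF=(T_mM)^H$ for $m\in F$. By the slice theorem, an orbit with stabilizer $H$ has an invariant neighborhood $S^1\times_H V$, where $V$ is the normal space to the orbit. Finally, an isometry of a connected manifold that fixes a point and its tangent space is the identity.

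Let $u\in H^2_{S^1}(\mathrm{pt};\mathbb{Q})$ be the equivariant Euler class of $\C_1$. If $x$ is a fixed point of an $S^1$-manifold $X$ and $\alpha\in H^{2d}_{S^1}(X;\mathbb{Q})$, we define the number $\alpha(x)$ by $\alpha|_x=\alpha(x)u^d$. We need the localization formula only in degrees below the dimension, where the integral of a class vanishes.

\begin{theorem}[\cite{AB,BV}]\label{t21}
Let $X$ be a compact oriented $2n$-manifold with a circle action having finitely many fixed points. If $\alpha\in H^{2d}_{S^1}(X;\mathbb{Q})$ and $d<n$, then
\[
\sum_{x\in X^{S^1}}\frac{\epsilon(x)\,\alpha(x)}{w_{x,1}\cdots w_{x,n}}=0.
\]
\end{theorem}

\begin{lemma}\label{l22}
In the situation of Theorem~\ref{t21}, suppose that $\alpha$ takes at most two values on $X^{S^1}$. Then for every fixed point $x$ there is a fixed point $y$ with $\alpha(y)=\alpha(x)$ and $\epsilon(y)=-\epsilon(x)$.
\end{lemma}

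\begin{proof}
Choose $c\neq\alpha(x)$ so that every value of $\alpha$ is $\alpha(x)$ or $c$. Theorem~\ref{t21}, applied to $\alpha-cu^d$, gives
\[
(\alpha(x)-c)\sum_{y\,:\,\alpha(y)=\alpha(x)}\frac{\epsilon(y)}{w_{y,1}\cdots w_{y,n}}=0.
\]
The denominators are positive, so both signs occur in the sum.
\end{proof}

Next we recall connected sums. Let $M$ and $M'$ be as in Theorem~\ref{t11}. Take distinct fixed points $p_1,\dots,p_k$ of $M$ and distinct fixed points $q_1,\dots,q_k$ of $M'$, where $k\geq1$ and $\Sigma_{q_i}=-\Sigma_{p_i}$. There are then equivariant orientation reversing isometries $T_{p_i}M\to T_{q_i}M'$. Remove small invariant open balls around the $p_i$ and $q_i$, and glue the boundary spheres by these isometries. The result is the \textbf{equivariant connected sum} at these points. It is again compact, connected, and oriented. Its fixed points are the remaining fixed points of $M$ and $M'$, with unchanged data.

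We write $\overline{M}$ for $M$ with the opposite orientation; this reverses the sign of every datum.

\section{$S^6$, $\CP^3$, and the blow-up $Z_1$}\label{s3}

\begin{exa}[The sphere]\label{e1}
For positive integers $A,B,C$, the unit sphere in $\C_A\oplus\C_B\oplus\C_C\oplus\mathbb{R}$ has two fixed points, with data $[A,B,C]$ and $-[A,B,C]$.
\end{exa}

\begin{exa}[The projective space]\label{e2}
For distinct positive integers $A,B,C$, let $g\in S^1$ send $[z_0:z_1:z_2:z_3]\in\CP^3$ to $[z_0:g^Az_1:g^Bz_2:g^Cz_3]$. The fixed points are the four coordinate points. In the affine coordinates $z_j/z_i$, their data are
\[
[A,B,C],\quad [-A,B-A,C-A],\quad [-B,A-B,C-B],\quad [-C,A-C,B-C].
\]
\end{exa}

\begin{exa}[The blow-up]\label{e3}
In Example~\ref{e2}, blow up the invariant line $z_0=z_1=0$, and call the resulting $S^1$-manifold $Z_1(A,B,C)$. Up to renaming coordinates, the underlying manifold is the $Z_1$ of \cite{J2}. The first two fixed points lie off the line and are unaffected. At each of the other two, the datum is listed above as $[r,s,t]$, where $r$ and $s$ belong to the normal coordinates $v_0$ and $v_1$, and $s-r=A$. The blow-up has charts with coordinates $(v_0,v_1/v_0)$ and $(v_1,v_0/v_1)$ in place of $(v_0,v_1)$. So this point is replaced by two fixed points, with data $[r,A,t]$ and $[s,-A,t]$. Hence $Z_1(A,B,C)$ has data
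\begin{equation}\label{eq1}
\begin{gathered}
{}[A,B,C],\quad -[A,B-A,C-A],\\
-[A,B,C-B],\quad [A,B-A,C-B],\\
[A,C-B,C],\quad -[A,C-A,C-B].
\end{gathered}
\end{equation}
\end{exa}

\begin{lemma}\label{l34}
Let $M$ be as in Theorem~\ref{t11}, and apply one of the operations of Theorem~\ref{t12} to $\Sigma_M$. The result is the fixed point data of a manifold obtained from $M$ by one or two equivariant connected sums with the manifolds above, suitably oriented.
\end{lemma}

\begin{proof}
An operation with reversed signs is realized by reversing the orientations of the summands, so we consider the signs as written.

For Operations (1), (2), and (3), let $P$ be the manifold of Example~\ref{e1}, \ref{e2}, and \ref{e3}, respectively. In each case $\Sigma_P$ consists of the two data to be removed and the negatives of the data to be added. The connected sum of $M$ and $\overline{P}$ at the two corresponding fixed points therefore performs the operation. Operation (4) is Operation (3) with $B=D$.

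For Operation (5), first take the connected sum with $\overline{Z_1(A,D,C)}$ at a single fixed point, one with datum $[A,A,C]$. This replaces $[A,A,C]$ by $-[A,D,C]$ and the four data in the first row of (5). Now apply Operation (4), with $A$ and $D$ exchanged and signs reversed, to $-[D,D,C]$ and $-[A,D,C]$. This replaces them by the four data in the second row of (5).
\end{proof}

\begin{rem}\label{r35}
Operation (2) can also be realized with $Z_1$ alone. Replacing $(A,B)$ by $(C-B,C-A)$ permutes the last four data in \eqref{eq1}, and turns the first two into $[C-A,C-B,C]$ and $-[B,B-A,C-B]$. So take the connected sum with $\overline{Z_1(A,B,C)}$ at a point with datum $[A,B,C]$, which introduces $[A,B-A,C-A]$ and the negatives of those four data. Then take the connected sum with $Z_1(C-B,C-A,C)$ at these four points and at a point with datum $-[C-A,C-B,C]$. The net effect is Operation (2).
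\end{rem}

\section{Pairs of fixed points in an isotropy submanifold}\label{s4}

In this section $M$ is as in Theorem~\ref{t11} and has a fixed point. Let $l$ be the largest of all its weights, and let $\zeta=e^{2\pi i/l}$ generate $\Z_l\subset S^1$. Given a fixed point $p$, let $F$ be the component of $M^{\Z_l}$ through $p$. No weight exceeds $l$. Thus, at every $S^1$-fixed point in $F$, the weights tangent to $F$ equal $l$ and the weights normal to $F$ are smaller than $l$.

\begin{lemma}\label{l41}
Suppose that $\Sigma_p=[l,a,b]$ with $0<a,b<l$. Then there is a fixed point $q\neq p$ with $\Sigma_q=-[l,a',b']$, where $a'\in\{a,a-l\}$ and $b'\in\{b,b-l\}$.
\end{lemma}

\begin{proof}
Here $F$ is a surface. Let $m\in F$ be a point not fixed by the circle, and let $h$ generate its stabilizer, a finite cyclic group containing $\Z_l$. Since $h$ acts on $T_mM$ as an element of $SO(6)$, its fixed subspace has even dimension. This subspace contains the direction of the orbit and lies in $T_mF$, so it equals $T_mF$. Hence $h$ acts trivially on $F$, and in particular on $T_pF\cong\C_l$. Thus $h\in\Z_l$, and $S^1/\Z_l$ acts freely on $F$ away from the fixed points.

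By the slice theorem, $F/S^1$ is a compact connected 1-manifold with boundary, and its boundary points are the fixed points in $F$. As $p$ is one of them, $F/S^1$ is an interval. So $F$ is a sphere rotating about an axis, with poles $p$ and $q\neq p$.

Orient $F$ so that $T_pF\cong\C_l$ as an oriented representation. At the other pole we then have $T_qF\cong\C_{-l}$. Orient the normal bundle $N$ of $F$ so that $TF\oplus N$ has the orientation of $M$. As oriented representations, $N_p\cong\C_a\oplus\C_b$ and $N_q\cong\C_{a'}\oplus\C_{b'}$ for some $0<|a'|,|b'|<l$. Thus $\Sigma_q=[-l,a',b']$. We are free to exchange $a'$ and $b'$, and to negate both.

Parallel transport along a path in $F$ gives an orientation preserving isometry $N_p\to N_q$. It commutes with $\zeta$, because $\zeta$ fixes the path pointwise. So the rotations of $\C^2$ given by $(\zeta^a,\zeta^b)$ and $(\zeta^{a'},\zeta^{b'})$ are conjugate in $SO(4)$. Conjugate elements of a maximal torus differ by the Weyl group \cite[Chapter IV]{BD}, which for $SO(4)$ is generated by exchanging the two angles and by negating both. We may therefore arrange that $a'\equiv a$ and $b'\equiv b\pmod l$. Since $|a'|,|b'|<l$, the lemma follows.
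\end{proof}

\begin{lemma}\label{l42}
Suppose that the weights at $p$ are $\{l,l,a\}$ with $a<l$. Then there is a fixed point $q$ with $\Sigma_q=-\Sigma_p$.
\end{lemma}

\begin{proof}
Now $\dim F=4$. The orientation cover of $F$ consists of the pairs formed by a point $m\in F$ and an orientation of $T_mF$. Let $X$ be one of its components; it is a compact connected oriented 4-manifold that covers $F$. The circle acts on $X$ through the derivative of its action on $F$. The subgroup $\Z_l$ acts trivially, and the fixed points of $X$ are the points above the fixed points in $F$.

Let $N$ be the pull-back to $X$ of the normal bundle of $F$. The orientations of $M$ and $X$ orient this plane bundle, so it is an equivariant complex line bundle. For $x\in X^{S^1}$, write $N_x\cong\C_{w(x)}$. Then $0<|w(x)|<l$, and the point of $M$ below $x$ has datum
\begin{equation}\label{eq2}
\epsilon_X(x)\,[l,l,w(x)],
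\end{equation}
where $\epsilon_X(x)$ is the sign of $x$ in $X$.

The element $\zeta$ acts on each fiber of $N$ by an $l$-th root of unity, which is constant because $X$ is connected. Hence all the integers $w(x)$ are congruent modulo $l$, and so they take at most two values. They are the values of the equivariant Euler class of $N$, which has degree $2<\dim X$.

Choose $x$ above $p$. Lemma~\ref{l22} gives $y\in X^{S^1}$ with $w(y)=w(x)$ and $\epsilon_X(y)=-\epsilon_X(x)$. By \eqref{eq2}, the point $q$ below $y$ satisfies $\Sigma_q=-\Sigma_p$.
\end{proof}

\section{Proof of the main theorems}\label{s5}

\begin{proof}[\textbf{Proof of Theorems \ref{t11} and \ref{t12}}]
We first show that if $M$ has a fixed point, then some operation applies to $\Sigma_M$. Let $l$ be the largest weight, and choose a fixed point $p$ at which $l$ has the greatest multiplicity. The operation we find will remove $\Sigma_p$.

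The operations are compatible with reversing all signs and with rescaling all weights. So we may assume that $\epsilon(p)=+1$ and, after dividing the circle by the kernel of the action, that the action is effective. The three weights at any fixed point then have greatest common divisor $1$, since an element acting trivially on a tangent space acts trivially on $M$. In particular, $\{l,l,l\}$ occurs only when $l=1$. By the choice of $p$, one of the following three cases holds.

\smallskip
\emph{Case 1: the weights at $p$ are $\{l,l,a\}$ with $a<l$.} Operation (1) applies by Lemma~\ref{l42}.

\smallskip
\emph{Case 2: every fixed point has weights $\{1,1,1\}$ or $\{1,1,2\}$.} The value of the equivariant first Pontryagin class of $M$ at a fixed point is the sum of the squares of the weights, which is $3$ or $6$ respectively. This class has degree $4<\dim M$. By Lemma~\ref{l22}, some fixed point has the same weights as $p$ and the opposite sign, so Operation (1) applies.

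\smallskip
\emph{Case 3: $l\geq3$ and $\Sigma_p=[l,a,b]$ with $0<a,b<l$.} Since $\gcd(l,a,b)=1$, we cannot have $a=b=l/2$. Let $q\neq p$ be given by Lemma~\ref{l41}. After exchanging $a$ and $b$ if necessary, there are three possibilities, and in each we take $C=l$.
\begin{itemize}
\item If $\Sigma_q=-[l,a,b]$, then Operation (1) applies.
\item If $\Sigma_q=[l,a,l-b]$, then at least one of $b$ and $l-b$ differs from $a$. Call it $B$. Operation (3) applies with $A=a$.
\item If $\Sigma_q=-[l,l-a,l-b]$ and $a\neq b$, then Operation (2) applies with $\{A,B\}=\{a,b\}$. If instead $a=b$, then Operation (5) applies with $\{A,D\}=\{a,l-a\}$, the signs being reversed when $2a>l$.
\end{itemize}

\smallskip
Now apply operations to $\Sigma_M$ in any order. By Lemma~\ref{l34}, each collection that arises is the fixed point data of a manifold as in Theorem~\ref{t11}, obtained from $M$ by connected sums of the required kind. By what we have just shown, the process can be continued whenever the collection is non-empty.

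It remains to see that the process stops. Assign the number $5^k$ to a datum whose largest weight is $k$, and add these numbers over the collection. Operation (1) lowers the total. Each other operation removes two data with largest weight $C$, and adds at most eight data whose weights are all smaller than $C$. Since $8\cdot5^{C-1}<2\cdot5^C$, it also lowers the total. The total is a non-negative integer, so after finitely many steps the collection is empty, and the corresponding manifold has no fixed points.
\end{proof}

\begin{thebibliography}{JM}

\bibitem[Ah]{Ah}
K. Ahara: \emph{6-dimensional almost complex $S^1$-manifolds with $\chi(M)=4$.} J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{38} (1991) 47--72.

\bibitem[AB]{AB}
M. Atiyah and R. Bott: \emph{The moment map and equivariant cohomology.} Topology \textbf{23} (1984) 1--28.

\bibitem[B]{B}
G. Bredon: \emph{Introduction to compact transformation groups.} Pure and Applied Mathematics \textbf{46}, Academic Press, 1972.

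\bibitem[BD]{BD}
T. Br\"ocker and T. tom Dieck: \emph{Representations of compact Lie groups.} Graduate Texts in Mathematics \textbf{98}, Springer, 1985.

\bibitem[BV]{BV}
N. Berline and M. Vergne: \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante.} C. R. Acad. Sci. Paris S\'er. I \textbf{295} (1982) 539--541.

\bibitem[F]{F}
R. Fintushel: \emph{Classification of circle actions on 4-manifolds.} Trans. Amer. Math. Soc. \textbf{242} (1978) 377--390.

\bibitem[J1]{J1}
D. Jang: \emph{Circle actions on oriented manifolds with discrete fixed point sets and classification in dimension 4.} J. Geom. Phys. \textbf{133} (2018) 181--194.

\bibitem[J2]{J2}
D. Jang: \emph{Circle actions on six dimensional oriented manifolds with isolated fixed points.} arXiv:2108.07560.

\bibitem[J3]{J3}
D. Jang: \emph{Graphs for torus actions on oriented manifolds with isolated fixed points and classification in dimension 6.} arXiv:2202.10190.

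\bibitem[JM]{JM}
D. Jang and O. Musin: \emph{Circle actions on oriented 4-manifolds.} J. Topol. Anal. (2025); arXiv:2307.04576.

\bibitem[Ku]{Ku}
S. Kuroki: \emph{An Orlik--Raymond type classification of simply connected 6-dimensional torus manifolds with vanishing odd-degree cohomology.} Pacific J. Math. \textbf{280} (2016) 89--114.

\bibitem[OR]{OR}
P. Orlik and F. Raymond: \emph{Actions of the torus on 4-manifolds. I.} Trans. Amer. Math. Soc. \textbf{152} (1970) 531--559.

\bibitem[PT]{PT}
A. Pelayo and S. Tolman: \emph{Fixed points of symplectic periodic flows.} Ergodic Theory Dynam. Systems \textbf{31} (2011) 1237--1247.

\bibitem[R]{R}
F. Raymond: \emph{Classification of the actions of the circle on 3-manifolds.} Trans. Amer. Math. Soc. \textbf{131} (1968) 51--78.

\bibitem[T]{T}
S. Tolman: \emph{On a symplectic generalization of Petrie's conjecture.} Trans. Amer. Math. Soc. \textbf{362} (2010) 3963--3996.

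\bibitem[W]{W}
M. Wiemeler: \emph{Rigidity of elliptic genera for non-spin manifolds.} Algebr. Geom. Topol. \textbf{25} (2025) 2083--2097.

\end{thebibliography}
\end{document}
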